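# MORE COLOURINGS OF PAIRS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that $\lambda\nrightarrow[\lambda]^2_\lambda$ for every inaccessible $\lambda$ which is not $\lambda\times\omega$-Mahlo. So the Jonsson algebras which Shelah found on these cardinals can be replaced by a single colouring of pairs. His question whether the first $\omega$-Mahlo cardinal can satisfy $\lambda\to[\lambda]^2_\lambda$ therefore has a negative answer. The main tool applies to every regular uncountable $\lambda$ with a nontrivial club system: for each algebra on $\lambda$ there is a colouring of pairs whose range on any unbounded set includes long subalgebras. It also follows that an inaccessible satisfying $\lambda\to[\lambda]^2_\lambda$ is greatly Mahlo, unless $0^\#$ exists.

## Annotated Content

**§1 Pairs on higher Mahlos**

[We state the theorem (1.1) and compare it with earlier work. We define Mahlo degrees and use them to get a nontrivial club system (1.6).]

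**§2 Reading subalgebras from pairs**

[We construct the colouring (2.1). If it omits a colour, we get a *witness*: a family of elementary submodels omitting that colour, which are cofinal in the points of longer and longer initial segments of one club (2.5). This gives the result on $0^\#$ (2.6).]

**§3 Common points of witnesses**

[If $\lambda$ is not $\lambda\times\omega$-Mahlo, then any finitely many witnesses containing a suitable parameter share arbitrarily large ordinals (3.6).]

**§4 Back to the colouring**

[We extend the witnesses to an ultrafilter, find its least function, and finish the induction (4.3). We end with an application and a question.]

Apart from standard facts, the proof of 1.1 quotes only Todorcevic's theorem that $\mu^+\nrightarrow[\mu^+]^2_{\mu^+}$ for regular $\mu$.

## §1 Pairs on higher Mahlos

Our starting point is Shelah's [Sh:413]. As there, "inaccessible" means weakly inaccessible. The relation $\lambda\nrightarrow[\lambda]^2_\theta$ says that some $c:[\lambda]^2\to\theta$ maps $[A]^2$ onto $\theta$ for every $A\subseteq\lambda$ of cardinality $\lambda$.

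**1.1 Theorem.** *If $\lambda$ is inaccessible and not $\lambda\times\omega$-Mahlo, then $\lambda\nrightarrow[\lambda]^2_\lambda$. In particular this holds for the first $\omega$-Mahlo cardinal.*

*Proof.* See 4.3. $\square_{1.1}$

**1.2 Remark.** 1) Such a colouring makes $\lambda$ a Jonsson algebra with one commutative binary operation. So 1.1 strengthens [Sh:413, Theorem 1.1(1)], which gives a Jonsson algebra under the same hypothesis. It also answers part (2) of the Question in §1 of that paper, on the first $\omega$-Mahlo cardinal.

2) Colourings of pairs with many colours were obtained earlier from a non-reflecting stationary set [To87], from a stationary set which reflects in no inaccessible ([Sh:365], [RZ]), and from $\square(\lambda)$ [Ri]. In terms of Mahlo degree, these hypotheses cover the inaccessibles which are not $\omega$-Mahlo. For the first $\omega$-Mahlo cardinal, the best earlier result known to us is Todorcevic's theorem [To07, 8.1.11] that a nontrivial club system gives $\aleph_0$ colours.

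3) §2 uses Todorcevic's walks and oscillations. The first step in defining our colouring is a variant of his device in [To07, §8.1]. The new point is that one pair can be made to code an arbitrary finite subset of a set which is cofinal in all points of a long initial segment of a club.

4) Three ideas in §3 come from Shelah's arguments for Jonsson algebras ([Sh:380], [Sh:413, §1]): following the degree of $\min(M\setminus\delta)$, bounding Galvin–Hajnal ranks, and shrinking clubs until an ordinal stabilizes. We adapt them to models which may be bounded in $\lambda$, and give full proofs. Least functions are used in a similar way to §4 in [Sh:365] and [Ei].

**1.3 Notation.** Throughout, $\lambda$ is regular and uncountable. For a set $X$, let $\lim(X)$ be the set of limit ordinals $\delta<\lambda$ with $\delta=\sup(X\cap\delta)$; zero is not a limit ordinal.

Fix a large enough regular $\chi$ and a well ordering $<^*$ of $\mathcal H(\chi)$. A *model* is an $M\prec(\mathcal H(\chi),\in,<^*)$ with $\lambda\in M$. We write $\mathrm{Sk}(X)$ for the Skolem hull of $X$ in this structure.

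**1.4 Definition.** Order the pairs $(n,\xi)\in\omega\times\mathrm{Ord}$ lexicographically, and put $-1$ below them and $\infty$ above them. Define the *degree* $o(\beta)$ by induction on $\beta$.

(a) If $\beta$ is not inaccessible, then $o(\beta)=-1$.

(b) If $\beta$ is inaccessible, then $o(\beta)$ is the least $(n,\xi)\in\omega\times\beta$ such that $\{\gamma<\beta:o(\gamma)\ge(n,\xi)\}$ is not stationary in $\beta$. If there is no such pair, then $o(\beta)=\infty$.

So for inaccessible $\beta$ and $\xi<\beta$, we have $o(\beta)\ge(n,\xi)$ iff $\beta$ is $(\beta\times n+\xi)$-Mahlo, and $o(\beta)=\infty$ iff $\beta$ is $\beta\times\omega$-Mahlo. The first $\omega$-Mahlo cardinal has degree $(0,\omega)$.

**1.5 Definition.** 1) A *club system* on $\lambda$ is a sequence $\bar C=\langle C_\beta:\beta<\lambda\rangle$ such that $C_0=\emptyset$, $C_{\beta+1}=\{0,\beta\}$, and for limit $\beta$ the set $C_\beta$ is a club of $\beta$ containing $0$.

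2) Following [To07], $\bar C$ is *nontrivial* if for every club $E$ of $\lambda$ there is $\rho<\lambda$ such that $E\cap\rho$ is included in no $C_\beta$.

The next claim is a special case of a theorem of Lambie-Hanson and Rinot [LR]. We include its short proof.

**1.6 Claim.** *If $\lambda$ is inaccessible and $o(\lambda)<\infty$, then there is a nontrivial club system on $\lambda$.*

*Proof.* Let $K$ be a club of $\lambda$ consisting of uncountable limit cardinals of degree $<o(\lambda)$. For limit $\beta$ choose $C_\beta$ as follows.

(a) If $\beta\notin K$, then $C_\beta\cap K=\emptyset$.

(b) If $\beta\in K$ is singular, then $C_\beta$ has order type $\mathrm{cf}(\beta)$ and its nonzero members exceed $\mathrm{cf}(\beta)$.

(c) If $\beta\in K$ and $o(\beta)=(n,\xi)$, then the members of $C_\beta$ have degree $<(n,\xi)$ and the nonzero ones exceed $\xi$.

Let $E\subseteq K$ be a club and let $\rho_0=\min(E)$. Take $\rho<\lambda$ so large that $|E\cap\rho|>\rho_0$ and, for each $(n,\xi)<o(\lambda)$ with $\xi<\rho_0$, some member of $E\cap\rho$ has degree $\ge(n,\xi)$.

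Suppose $E\cap\rho\subseteq C_\beta$. Then case (b) or case (c) applies to $\beta$. In case (b) we get $|C_\beta|<\rho_0$. In case (c) we get $\xi<\rho_0$. Both contradict the choice of $\rho$. $\square_{1.6}$

## §2 Reading subalgebras from pairs

An algebra has countably many operations, all finitary.

**2.1 Theorem.** *Suppose $\bar C$ is a nontrivial club system on $\lambda$ and $\mathfrak A$ is an algebra with universe $\lambda$. Then there is $c:[\lambda]^2\to\lambda$ with the following property.*

*For every unbounded $A\subseteq\lambda$ there is a club $E$ of $\lambda$ such that, for every $x<\lambda$, some subalgebra $B$ of $\mathfrak A$ satisfies*
$$B\subseteq c''[A]^2\qquad\text{and}\qquad E\cap x\subseteq\lim(B).$$

We first fix notation for walks along $\bar C$.

**2.2 Definition.** 1) For $v,\beta<\lambda$ let $\beta_0[v]=\beta$. Let $\beta_{m+1}[v]=\min(C_{\beta_m[v]}\setminus v)$ if $\beta_m[v]>v$, and $\beta_{m+1}[v]=\beta_m[v]$ otherwise. For $m,k<\omega$ put
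$$\xi_m(v,\beta)=\sup(C_{\beta_m[v]}\cap v),\qquad y_k(v,\beta)=\max\bigl(\{0\}\cup\{\xi_m(v,\beta):m<k\}\bigr).$$

2) Let $\varepsilon\le\beta$ be a limit ordinal. The walk from $\beta$ reaches $\varepsilon$, so there is a least $k=k(\varepsilon,\beta)$ with $\xi_k(\varepsilon,\beta)=\varepsilon$. Put
$$D(\varepsilon,\beta)=C_{\beta_k[\varepsilon]}\cap\varepsilon,\qquad y(\varepsilon,\beta)=y_k(\varepsilon,\beta).$$
Then $D(\varepsilon,\beta)$ is a club of $\varepsilon$ and $y(\varepsilon,\beta)<\varepsilon$. For $m<k$ we have $\xi_m(\varepsilon,\beta)\in C_{\beta_m[\varepsilon]}$.

**2.3 Observation.** *Let $\varepsilon\le\beta$ be a limit ordinal, $k=k(\varepsilon,\beta)$, $D=D(\varepsilon,\beta)$ and $y(\varepsilon,\beta)<v<\varepsilon$.*

*1) $\beta_m[v]=\beta_m[\varepsilon]$ for $m\le k$, and $y_k(v,\beta)=y(\varepsilon,\beta)$.*

*2) Suppose $v$ is a limit ordinal. If $v\in\lim(D)$, then $y(v,\beta)=y(\varepsilon,\beta)$. Otherwise $y(v,\beta)\ge\max(D\cap v)$.*

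*Proof.* For $m<k$ the set $C_{\beta_m[\varepsilon]}$ is disjoint from $[v,\varepsilon)$. This gives (1). It follows that $k(v,\beta)=k$ if $v\in\lim(D)$, and that $k(v,\beta)>k$ otherwise. This gives (2). $\square_{2.3}$

*Proof of 2.1.*

**Stage A: the colouring.** Let $\langle F_i:i<\omega\rangle$ list the functions from $\lambda^3$ to $\lambda$ which are first order definable without parameters in
$$(\mathfrak A,\ <,\ \{(\xi,\beta):\xi\in C_\beta\}).$$
Let $\pi:\omega\to\omega\times\omega$ take each value infinitely often. Given $\alpha<\beta<\lambda$, we proceed in three steps.

(A1) Start with $(\alpha^0,\beta^0)=(\alpha,\beta)$. Given $(\alpha^m,\beta^m)$, let $\xi^m=\sup(C_{\beta^m}\cap\alpha)$. If $\xi^m\notin C_{\alpha^m}$, stop and put $(\alpha^*,\beta^*)=(\alpha^m,\beta^m)$. Otherwise let $\alpha^{m+1}$ and $\beta^{m+1}$ be the least members above $\xi^m$ of $C_{\alpha^m}$ and $C_{\beta^m}$ respectively. The $\alpha^m$ decrease, so this process is finite.

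(A2) Consider the members of $C_{\alpha^*}$ above $\sup(C_{\alpha^*}\cap C_{\beta^*})$. Call two of them equivalent if no member of $C_{\beta^*}$ lies between them. Let $r$ be the number of classes.

(A3) Suppose $r$ is finite and $\pi(r)=(s,i)$ with $1\le s<r$. Let $v$ be the supremum of the $s$-th class from below, and put
$$c\{\alpha,\beta\}=F_i(\alpha^*,\beta,v).$$

If any of these steps cannot be carried out, put $c\{\alpha,\beta\}=0$.

**Stage B: the club.** Let $A\subseteq\lambda$ be unbounded. For limit $\delta<\lambda$ let $b(\delta)=\min(A\setminus\delta)$. By Fodor's lemma there are a stationary set $S$ of limit ordinals, $k<\omega$ and $\langle\xi_m:m<k\rangle$ such that
$$\delta\in S\ \Rightarrow\ k(\delta,b(\delta))=k\ \text{ and }\ \xi_m(\delta,b(\delta))=\xi_m\text{ for }m<k.$$
Let $y^*$ be the common value of $y(\delta,b(\delta))$ for $\delta\in S$. For such $\delta$ write
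$$b^*(\delta)=b(\delta)_k[\delta],\qquad D_\delta=D(\delta,b(\delta))=C_{b^*(\delta)}\cap\delta.$$

Take a continuous increasing chain $\langle N_\varepsilon:\varepsilon<\lambda\rangle$ of models of cardinality $<\lambda$ with $\bar C,A,S\in N_0$. Let $E_0$ be a club of limit ordinals $\varepsilon$ satisfying $N_\varepsilon\cap\lambda=\varepsilon$.

By nontriviality, for each $\rho<\lambda$ there is $\rho'<\lambda$ such that $E_0\cap(\rho,\rho')$ is included in no $C_\beta$. Let $E_1\subseteq\lim(E_0)$ be a club of ordinals closed under $\rho\mapsto\rho'$. Then:

$(*)_1$ if $\eta\in E_1$ and $\beta<\lambda$, then $(E_0\cap\eta)\setminus C_\beta$ is unbounded in $\eta$.

A *gap* of $D_\delta$ is a pair of consecutive members of $D_\delta$, which we also regard as an open interval. Fix $\delta_0\in S\cap E_1$. By $(*)_1$ there are gaps $(p^0_l,q^0_l)$ of $D_{\delta_0}$ and ordinals $\varepsilon^0_l\in E_0$, for $1\le l<\omega$, such that
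$$y^*<p^0_l<\varepsilon^0_l<q^0_l\le p^0_{l+1}.$$
Put $z=p^0_1$ and $S'=\{\delta\in S:z\in D_\delta\}$. Since $S'\in N_{\delta_0}$ and $N_{\delta_0}\cap\lambda=\delta_0\in S'$, the set $S'$ is stationary.

We shall show that $E=E_1\setminus(z+1)$ is as required.

**Stage C: placing a club inside given intervals.** We prove:

$(*)_2$ Suppose $1\le n<\omega$ and
$$z\le u_1<\varepsilon_1\le u_2<\varepsilon_2\le\dots\le u_n<\varepsilon_n,$$
with every $\varepsilon_l\in E_0$. Then there is $\delta'\in S'$ such that $C_{b^*(\delta')}\setminus(z+1)$ is included in $\bigcup_l(u_l,\varepsilon_l)$ and meets each of these intervals, and $b(\delta')\in(u_n,\varepsilon_n)$.

Write $\mathsf Qq$ for "there are unboundedly many $q<\lambda$", and let $p_1=z$. We claim that
$$\mathsf Qq_1\,\exists p_2\,\mathsf Qq_2\cdots\exists p_n\,\mathsf Qq_n\,\exists\delta'\in S\ \Bigl[\text{each }(p_l,q_l)\text{ is a gap of }D_{\delta'},\text{ and }q_l\le p_{l+1}\text{ for }l<n\Bigr].$$
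[Why? The bracket holds of the $p^0_l$, the $q^0_l$ and $\delta_0$. Introduce the quantifiers from the inside out. When we reach $q_l$, the ordinals $p^0_1,q^0_1,\dots,p^0_l$ which are still free lie in $N_{\varepsilon^0_l}$. So the set of suitable $q_l$ belongs to $N_{\varepsilon^0_l}$. It contains $q^0_l>\varepsilon^0_l$, hence it is unbounded.]

Now choose values for the variables from the outside in. By elementarity of $N_{\varepsilon_l}$ we can take $q_l\in(u_l,\varepsilon_l)$ and, if $l<n$, also $p_{l+1}<\varepsilon_l$. Finally we take $\delta'<\varepsilon_n$. Then $\delta'\in S'$ and
$$q_n<\delta'\le b^*(\delta')\le b(\delta')<\varepsilon_n.$$
The set $C_{b^*(\delta')}\setminus(z+1)$ contains every $q_l$ and is included in $\bigcup_{l<n}[q_l,p_{l+1}]\cup[q_n,b(\delta'))$. This proves $(*)_2$.

**Stage D: the subalgebra.** Given $x<\lambda$, choose $\delta\in S'\cap E_1$ above $x$. Put $\beta=b(\delta)$, $D=D_\delta$ and
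$$Y_0=\{y(\varepsilon,\beta):\varepsilon\in E_0\cap\delta\}\setminus(z+1).$$
For $u\in Y_0$ let $\hat u$ be the least member of $E_0$ above $u$. If $u=y(\varepsilon,\beta)$ with $\varepsilon\in E_0\cap\delta$, then $\hat u\le\varepsilon<\delta$.

Let $Y\subseteq Y_0$ contain exactly one $u$ for each value of $\hat u$. It has the following properties.

(i) If $u<u'$ are in $Y$, then $\hat u\le u'$.

(ii) For each $u\in Y$ there is $k(u)<\omega$ such that $y_{k(u)}(v,\beta)=u$ for all $v\in(u,\hat u)$.

(iii) If $u\in Y$, then $(u,\hat u)\cap D=\emptyset$.

(iv) $E\cap(\delta+1)\subseteq\lim(Y)$.

Clause (i) holds by the choice of $Y$, and (ii) holds by 2.3(1).

For (iii), let $u=y(\varepsilon,\beta)$ with $\varepsilon\in E_0\cap\delta$. As $u>y^*=y(\delta,\beta)$, 2.3(2) gives $u\ge\max(D\cap\varepsilon)$.

For (iv), let $\eta\in E$ with $\eta\le\delta$. By $(*)_1$ there are arbitrarily large $\varepsilon\in E_0\cap\eta$ outside $D(\eta,\beta)$. For those above $y(\eta,\beta)$, 2.3(2) gives
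$$\max(D(\eta,\beta)\cap\varepsilon)\le y(\varepsilon,\beta)<\varepsilon.$$
So $Y_0\cap\eta$ is unbounded in $\eta$. Since $\eta\in\lim(E_0)$, so is $Y\cap\eta$.

Let $B$ be the subalgebra generated by $Y$. By (iv), it remains to show that $B\subseteq c''[A]^2$.

**Stage E: realizing a colour.** Let $\tau\in B$. Write $\tau=t(u_1,\dots,u_n)$, where $t$ is a term, $n\ge1$, and $u_1<\dots<u_n$ are in $Y$.

Define $F(\alpha',\beta',v)$ for arbitrary $\alpha',\beta',v<\lambda$ as follows. Put $v_n=v$, and for $l=n,\dots,1$ put
$$u'_l=y_{k(u_l)}(v_l,\beta'),\qquad v_{l-1}=\sup(C_{\alpha'}\cap u'_l).$$
Let $F(\alpha',\beta',v)=t(u'_1,\dots,u'_n)$. This definition mentions only $t$ and the natural numbers $k(u_l)$. Hence $F=F_i$ for some $i$.

By (iii), each interval $(u_l,\hat u_l)$ lies in a gap of $D$. Let $s$ be the number of different gaps which occur, and choose $r>s$ with $\pi(r)=(s,i)$.

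By $(*)_1$ applied to $\delta$, we can add $r-s$ further intervals of the form
$$(\max(D\cap\varepsilon),\ \varepsilon),\qquad \varepsilon\in(E_0\cap\delta)\setminus D,$$
each beginning above the end of the one before. The $n+r-s$ intervals together occupy exactly $r$ gaps of $D$. Apply $(*)_2$ to them, get $\delta'$, and let $\alpha=b(\delta')$. Then $\alpha\in A$ and $y^*<\alpha<\delta\le\beta$. We compute $c\{\alpha,\beta\}$.

*Step (A1).* By induction on $m\le k$ we have $(\alpha^m,\beta^m)=(\alpha_m[\delta'],\beta_m[\delta])$. Indeed, suppose this holds for some $m<k$. Then $\xi_m$ is the largest member of $C_{\beta^m}\cap\delta$, and also of $C_{\alpha^m}\cap\delta'$. So $\xi^m=\xi_m\in C_{\alpha^m}$, and the process takes the next step of both walks.

For $m=k$, the ordinal $\xi^k=\sup(D\cap\alpha)$ is the left end of the last interval. It is above $z$ and belongs to none of the intervals, so it is not in $C_{b^*(\delta')}$. The process stops, with $\alpha^*=b^*(\delta')$ and $\beta^*=b^*(\delta)$.

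*Step (A2).* The largest common member of $C_{\alpha^*}$ and $C_{\beta^*}$ is $z$. Two members of $C_{\alpha^*}$ above $z$ are equivalent iff they lie in the same gap of $D$. So there are exactly $r$ classes.

*Step (A3).* For $l\le n$ we have $\hat u_l<\alpha^*$ and $\hat u_l\notin C_{\alpha^*}$. As $C_{\alpha^*}$ is closed, it has a last member in $(u_l,\hat u_l)$. The supremum $v$ of the $s$-th class is this last member for $l=n$.

Now compute $F(\alpha^*,\beta,v)$. By (ii) and downward induction on $l$, the ordinal $v_l$ is the last member of $C_{\alpha^*}$ in $(u_l,\hat u_l)$, and $u'_l=u_l$. Therefore
$$c\{\alpha,\beta\}=F_i(\alpha^*,\beta,v)=t(u_1,\dots,u_n)=\tau.\qquad\square_{2.1}$$

**2.4 Definition.** 1) A *witness for* $a\in\mathcal H(\chi)$ is a triple $w=(\tau,E,\langle M_x:x<\lambda\rangle)$ such that:

(a) $\tau<\lambda$ and $E$ is a club of $\lambda$;

(b) each $M_x$ is a model with $a\in M_x$ and $\tau\notin M_x$;

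(c) $E\cap x\subseteq\lim(M_x)$ for every $x<\lambda$.

We write $E^w$ and $M^w_x$ when $w$ has to be named.

2) Let $Y(w)=\bigcup_{x<\lambda}(M_x\cap x)$.

A witness for a pair $(a,a')$ is a witness for $a$. If $X\subseteq\lambda$ is unbounded, then replacing each $M_x$ by $M_{\min(X\setminus x)}$ gives a witness again. We call this *thinning*.

**2.5 Conclusion.** *If there is a nontrivial club system on $\lambda$ and $\lambda\to[\lambda]^2_\lambda$, then every $a\in\mathcal H(\chi)$ has a witness.*

*Proof.* Let the operations of $\mathfrak A$ be all functions $\lambda^n\to\lambda$, for $n<\omega$, which are definable in $(\mathcal H(\chi),\in,<^*)$ from $a$ and $\lambda$. Every subalgebra $B$ satisfies $\mathrm{Sk}(B\cup\{a,\lambda\})\cap\lambda=B$. Take $c$ from 2.1, and apply 2.1 to an unbounded $A$ on which $c$ omits some colour $\tau$. $\square_{2.5}$

**2.6 Conclusion.** *Assume $0^\#$ does not exist. Then $\lambda\nrightarrow[\lambda]^2_\lambda$ for every inaccessible $\lambda$ with a nontrivial club system. In particular this holds for every inaccessible which is not greatly Mahlo.*

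*Proof.* Otherwise take a witness, and take $x$ with $|M_x\cap\lambda|>|\tau|$. The inverse of the collapse of $M_x\cap L_\lambda$ is an elementary embedding of some $L_\gamma$ into $L_\lambda$. Its critical point is at most $\tau$, hence less than $|\gamma|$. By Kunen's theorem [Ka, §21], such an embedding implies that $0^\#$ exists.

For the last sentence, use the theorem of [LR] that a regular uncountable cardinal with no nontrivial club system is greatly Mahlo. $\square_{2.6}$

## §3 Common points of witnesses

**3.1 Hypothesis** (for this section, 4.1 and 4.2). $\lambda$ is inaccessible, $o(\lambda)=(n^*,\xi^*)$, and every member of $\mathcal H(\chi)$ has a witness. We fix a club $K$ of $\lambda$ consisting of uncountable limit cardinals of degree $<o(\lambda)$.

For a model $M$ and $\delta\in\lim(M)$, let $\beta_M(\delta)$ be the least ordinal in $M$ which is $\ge\delta$. It is a limit ordinal $\le\lambda$. Put
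$$d_M(\delta)=o(\beta_M(\delta)).$$

**3.2 Observation.** *Let $M$ be a model, $\delta\in\lim(M)$ and $\beta=\beta_M(\delta)$.*

*1) If $C\in M$ is a club of $\beta$, then $C\cap\delta$ is a club of $\delta$. So if $\delta<\beta$, then $\delta\in C$.*

*2) If $C\in M$ is a club of some $\beta'>\beta$ and $\delta\in C$, then $\beta\in C$.*

*3) Suppose $j\in\lim(M)$ is an uncountable cardinal, $\mathrm{cf}(\delta)\ge j$ and $\delta\in\mathrm{Sk}(M\cup j)$. Then $\delta\in M$.*

*4) If $\delta\in M$ is regular and $\delta\nrightarrow[\delta]^2_\delta$, then $\delta\subseteq M$.*

*5) If $\theta\in M\cap\lambda$ is a double successor cardinal and $\theta\nsubseteq M$, then $M\cap\theta$ is bounded in $\theta$.*

*Proof.* 1) If $\rho\in M\cap\delta$, then $\min(C\setminus\rho)\in M\cap\beta=M\cap\delta$.

2) We may assume $\delta<\beta$. Then $\sup(C\cap\beta)$ belongs to $M$ and is $\ge\delta$, so it equals $\beta$.

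3) Choose $j'\in M\cap j$ with $\delta\in\mathrm{Sk}(M\cup j')$. Then $\delta$ belongs to a set of ordinals $Z\in M$ with $|Z|\le|j'|+\aleph_0<j$. Suppose $\delta<\beta$. As in (2), $\sup(Z\cap\beta)=\beta$, so $\mathrm{cf}(\beta)<j$. By (1), $\mathrm{cf}(\delta)\le\mathrm{cf}(\beta)<j$, a contradiction.

4) Some colouring exemplifying $\delta\nrightarrow[\delta]^2_\delta$ belongs to $M$. The set $M\cap\delta$ is closed under it and has cardinality $\delta$.

5) By (4) and [To87]. $\square_{3.2}$

**3.3 Claim.** *Let $M$ be a model with $K\in M$, and let $\delta\in K\cap\lim(M)$.*

*1) $d_M(\delta)\le o(\lambda)$. If $d_M(\delta)=(n,\xi)$, then $\xi<\delta$.*

*2) If $d_M(\delta)=-1$, then $\delta\in\mathrm{Sk}(M\cup j)$ for some $j<\delta$.*

*3) If $\mathrm{cf}(\delta)>\aleph_0$, then every $\delta'$ in some club of $\delta$ belongs to $\lim(M)$ and satisfies*
$$d_M(\delta')<d_M(\delta)\quad\text{or}\quad d_M(\delta')=-1.$$

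*Proof.* Let $\beta=\beta_M(\delta)$. By 3.2(2), $\beta\in K\cup\{\lambda\}$.

1) The first assertion follows from the choice of $K$. For the second, $\xi\in M\cap\beta\subseteq\delta$.

2) Here $\beta$ is singular, so $\mathrm{cf}(\beta)\in M\cap\beta\subseteq\delta$. We may assume $\delta<\beta$. By 3.2(1), $\delta$ lies on a club $C\in M$ of $\beta$ of order type $\mathrm{cf}(\beta)$. So $j=\mathrm{cf}(\beta)$ works.

3) There is a club $C$ of $\beta$ each of whose members has degree $<o(\beta)$ or degree $-1$. For inaccessible $\beta$ this is the definition of $o(\beta)$. For singular $\beta$, take a club of order type $\mathrm{cf}(\beta)$, lying above $\mathrm{cf}(\beta)$, whose non-limit points are successor ordinals.

We may take $C\in M$. By 3.2(1), $C\cap\lim(M)\cap\delta$ is a club of $\delta$. For $\delta'$ in this club we have $\beta_M(\delta')<\delta\le\beta$. So $\beta_M(\delta')\in C$ by 3.2(2). $\square_{3.3}$

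We shall run the descent of 3.3(3) for many models at once, using the ranks of [GH].

Let $\sigma<\lambda$ be regular and uncountable, and let $I\subseteq\sigma$ be unbounded. For $f,g:I\to\lambda$ write $g<^{\rm bd}f$ if $g(\zeta)<f(\zeta)$ for all large enough $\zeta\in I$. This relation is well founded. Let $\|f\|$ be the rank of $f$ in it. For $\varepsilon<\lambda$ let $\|\varepsilon\|_\sigma$ be the rank of the constant function with value $\varepsilon$. It does not depend on $I$.

**3.4 Claim.** *There is a regular uncountable $\sigma<\lambda$ such that $\|\varepsilon\|_\sigma<\lambda$ for all $\varepsilon<\lambda$.*

*Proof.* Otherwise, for each regular uncountable $\sigma<\lambda$ let $\varepsilon(\sigma)<\lambda$ be the least counterexample. Take any witness $(\tau,E,\langle M_x:x<\lambda\rangle)$. Choose $\delta\in E\cap K$ above $\tau$ which is closed under $\sigma\mapsto\varepsilon(\sigma)$ and satisfies $\mathrm{otp}(E\cap\delta)=\delta$.

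Let $M=M_{\delta+1}$, so that $\mathrm{otp}(M\cap\delta)=\delta$. There is a double successor $\sigma\in M$ with $\tau<\sigma<\delta$. By 3.2(5), $i=\sup(M\cap\sigma)$ is less than $\sigma$.

We show by induction on $\|f\|$ that every $f:\sigma\to\lambda$ in $M$ satisfies
$$f(i)\ge\mathrm{otp}(M\cap\lambda\cap\|f\|).$$
Let $\alpha\in M\cap\lambda\cap\|f\|$. There is $g\in M$ with $g<^{\rm bd}f$ and $\|g\|\ge\alpha$. The inequality $g(\zeta)<f(\zeta)$ holds from some point of $M\cap\sigma$ on. Hence $f(i)>g(i)\ge\mathrm{otp}(M\cap\alpha)$, which completes the induction.

For the constant function with value $\varepsilon(\sigma)$ we get $\varepsilon(\sigma)\ge\mathrm{otp}(M\cap\lambda)\ge\delta$. This contradicts the choice of $\delta$. $\square_{3.4}$

Fix such a $\sigma$.

**3.5 Claim.** *For each $\zeta<\sigma$ let $W_\zeta$ be a finite nonempty set of witnesses for $K$, and let $E'$ be a club of $\lambda$. Then there are $j<\delta<x<\lambda$ with $\delta\in E'$, and an unbounded $I\subseteq\sigma$, such that*
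$$\delta\in\mathrm{Sk}(M^w_x\cup j)\qquad\text{for all }\zeta\in I\text{ and }w\in W_\zeta.$$

*Proof.* Let $E^*$ be a club included in $E'\cap K$ and in every $E^w$ for $w\in\bigcup_\zeta W_\zeta$. We may assume that its members exceed $\sigma$ and are closed under $\varepsilon\mapsto\|\varepsilon\|_\sigma+1$.

For $n<\omega$ and $\xi<\lambda$ let
$$X_{0,\xi}=\{\delta\le\lambda:\mathrm{cf}(\delta)\ge\sigma^{+\xi+1}\},\qquad X_{n+1,\xi}=\{\delta\le\lambda:\delta>\sigma\text{ and }o(\delta)\ge(n,\xi)\}.$$
All members of these sets have cofinality $>\sigma$. Moreover:

$(*)_1$ if $\delta\in X_{n,\xi}$, $(m,\eta)<(n,\xi)$ and $\eta<\delta$, then $X_{m,\eta}\cap\delta$ is stationary in $\delta$.

[Why? If $m>0$, use the definition of $o(\delta)$. If $m=0$, it suffices that $\sigma^{+\eta+1}<\mathrm{cf}(\delta)$. This is clear when $n=0$. When $n>0$ it holds because $\delta$ is an inaccessible above $\sigma$ and $\eta$.]

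Let $\xi_0=\|\xi^*+1\|_\sigma+1$. Since $\lambda\in X_{n^*+1,0}$, there is $\delta_0\in X_{n^*,\xi_0}\cap\lim(E^*)$ above $\xi_0$. Let $x=\delta_0+1$. For $\delta\in E^*\cap x$ and $\zeta<\sigma$ put
$$d_\zeta(\delta)=\max\{d_{M^w_x}(\delta):w\in W_\zeta\}.$$
Intersecting the at most $\sigma$ clubs given by 3.3(3), and using $(*)_1$, we obtain:

$(*)_2$ Suppose $\delta\in X_{n,\xi}\cap\lim(E^*)\cap x$, $(m,\eta)<(n,\xi)$ and $\eta<\delta$. Then there is $\delta'\in X_{m,\eta}\cap\lim(E^*)$ with $\eta<\delta'<\delta$ such that, for every $\zeta<\sigma$,
$$d_\zeta(\delta')<d_\zeta(\delta)\quad\text{or}\quad d_\zeta(\delta')=-1.$$

Call $(\delta,n,\xi,f)$ *good* if:

(a) $\delta\in X_{n,\xi}\cap\lim(E^*)\cap x$;

(b) $f$ maps an unbounded subset of $\sigma$ into $\lambda$, and $\|f\|<\xi<\delta$;

(c) $d_\zeta(\delta)<(n,f(\zeta))$ for all $\zeta\in\mathrm{Dom}(f)$.

By 3.3(1), $(\delta_0,n^*,\xi_0,f)$ is good when $f$ is constantly $\xi^*+1$. Choose a good $(\delta,n,\xi,f)$ with $(n,\xi)$ least, and let
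$$I=\{\zeta\in\mathrm{Dom}(f):d_\zeta(\delta)<(n,0)\}.$$

*The set $I$ is unbounded in $\sigma$.* Suppose not. Define $f'$ on $\mathrm{Dom}(f)$ by $f'(\zeta)=0$ for $\zeta\in I$, and by $d_\zeta(\delta)=(n,f'(\zeta))$ for $\zeta\notin I$. Then $f'<^{\rm bd}f$. So with $\eta=\|f\|$ we have $\|f'\|<\eta<\xi$. Apply $(*)_2$ to $(n,\eta)$ and get $\delta'$. Then $(\delta',n,\eta,f')$ is good, contradicting minimality.

*We have $n=0$.* Suppose $n>0$. By 3.3(1), and since $\mathrm{cf}(\delta)>\sigma$, there is $\varepsilon<\delta$ with $d_\zeta(\delta)<(n-1,\varepsilon)$ for all $\zeta\in I$. Let $\eta=\|\varepsilon\|_\sigma+1$, which is less than $\delta$ because $\delta\in E^*$. Apply $(*)_2$ to $(n-1,\eta)$ and get $\delta'$. If $f'$ is constantly $\varepsilon$ on $I$, then $(\delta',n-1,\eta,f')$ is good. This again contradicts minimality.

So $d_\zeta(\delta)=-1$ for all $\zeta\in I$. By 3.3(2), and since $\mathrm{cf}(\delta)>\sigma$, one $j<\delta$ serves for all the models concerned. $\square_{3.5}$

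Next we remove the parameters below $j$. Here it matters that the club of a witness does not depend on $x$, so that it can be put into the models of later witnesses.

**3.6 Claim.** *There is $a\in\mathcal H(\chi)$ such that $\bigcap_{w\in W}Y(w)$ is unbounded in $\lambda$ for every finite nonempty set $W$ of witnesses for $a$.*

*Proof.* Suppose not. By induction on $\zeta<\sigma$ choose $a_\zeta$, $W_\zeta$ and $E_\zeta$ such that:

(a) $a_\zeta=(K,\langle E_\eta:\eta<\zeta\rangle)$;

(b) $W_\zeta$ is a finite nonempty set of witnesses for $a_\zeta$;

(c) $E_\zeta$ is a club of $\lambda$ which is included in $\bigcap_{w\in W_\zeta}E^w$ and disjoint from $\bigcap_{w\in W_\zeta}Y(w)$.

Let $E=K\cap\bigcap_{\zeta<\sigma}E_\zeta\setminus(\sigma+1)$. Let $E'$ be the set of $\delta\in\lim(E)$ such that the cofinalities of the members of $E\cap\delta$ are unbounded in $\delta$. It is a club, since $\lambda$ is inaccessible.

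Take $j,\delta,x,I$ from 3.5. By increasing $j$ we may assume $j\in E\cap\delta$. Choose $\alpha\in E\cap\delta$ with $\mathrm{cf}(\alpha)\ge j$.

For $\zeta<\sigma$ let
$$N_\zeta=\mathrm{Sk}(j\cup\{a_\zeta,\delta\}),$$
and let $\gamma_\zeta\le\delta$ be the least ordinal in $N_\zeta$ which is $\ge\alpha$. For $\eta<\zeta$, the parameter $a_\eta$ is definable from $a_\zeta$ and $\eta$, and $\eta<j$. So the $N_\zeta$ increase, and the sequence of the $\gamma_\zeta$ is non-increasing. Hence there is $\zeta\in I$ with $\gamma_\zeta=\gamma_{\zeta+1}$. Call this ordinal $\gamma$.

First, $\gamma\in E_\zeta$. Indeed $E_\zeta\in N_{\zeta+1}$ and $\alpha\in E_\zeta$, so $\max(E_\zeta\cap(\gamma+1))$ is a member of $N_{\zeta+1}$ which is $\ge\alpha$.

Second, $\mathrm{cf}(\gamma)\ge j$. Otherwise $N_\zeta\cap\gamma$ would be unbounded in $\gamma$. This would give $\gamma=\alpha$, whereas $\mathrm{cf}(\alpha)\ge j$.

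Now let $w\in W_\zeta$ and $M=M^w_x$. Since $a_\zeta\in M$ and $\zeta\in I$, we have $\gamma\in N_\zeta\subseteq\mathrm{Sk}(M\cup j)$. Both $j$ and $\gamma$ belong to $E^w\cap x\subseteq\lim(M)$. By 3.2(3), $\gamma\in M\cap x\subseteq Y(w)$.

So $\gamma\in E_\zeta\cap\bigcap_{w\in W_\zeta}Y(w)$, contradicting (c). $\square_{3.6}$

## §4 Back to the colouring

Under Hypothesis 3.1, fix $a$ as in 3.6. Let $U$ be an ultrafilter on $\lambda$ which contains all co-bounded sets, and contains $Y(w)$ for every witness $w$ for $a$. "Almost all" refers to $U$.

**4.1 Claim.** *1) For unboundedly many regular $\theta<\lambda$ we have:*

$(*)_\theta$ *for every $h:\lambda\to\theta$ there is $i<\theta$ such that $h(y)\le i$ for almost all $y$.*

*2) Suppose $\theta<\lambda$, and for each $y<\lambda$ let $Z_y\subseteq\lambda$ have cardinality $<\theta$. Then there is $b<\lambda$ such that, for every $\rho<\lambda$, almost all $y$ satisfy $Z_y\cap[b,\rho)=\emptyset$.*

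*Proof.* 1) Otherwise there are $\theta_0<\lambda$ and a sequence $\bar h$ of counterexamples $h_\theta$, one for each regular $\theta\in(\theta_0,\lambda)$. Let $w=(\tau,E,\langle M_x:x<\lambda\rangle)$ be a witness for $(a,\bar h)$, and let $\eta\in E\cap K$ exceed $\tau$ and $\theta_0$.

For $x>\eta$, the model $M_x$ contains a double successor $\theta_x<\eta$ above $\tau$ and $\theta_0$. By 3.2(5), $i_x=\sup(M_x\cap\theta_x)<\theta_x$. There are fewer than $\lambda$ possible pairs $(\theta_x,i_x)$. So after thinning $w$, one pair $(\theta,i)$ serves for all its models. Then $h_\theta(y)\le i$ for every $y\in Y(w)$. As $Y(w)\in U$, this contradicts the choice of $h_\theta$.

2) Increase $\theta$ so that it is regular and $(*)_\theta$ holds. Let $\rho<\lambda$ have cofinality $\theta$. Each $Z_y\cap\rho$ is bounded in $\rho$. So by $(*)_\theta$ there is $b_\rho<\rho$ with $Z_y\cap\rho\subseteq b_\rho$ for almost all $y$. By Fodor's lemma, one value $b$ equals $b_\rho$ for unboundedly many $\rho$. This $b$ is as required. $\square_{4.1}$

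Call $g:\lambda\to\lambda$ *large* if for every $\rho<\lambda$ we have $g(y)\ge\rho$ for almost all $y$.

**4.2 Claim.** *There is a large $f$ with $f(y)\le y$ for all $y$, such that:*

*(a) no large $g$ satisfies $g(y)<f(y)$ for almost all $y$;*

*(b) for every club $E$ of $\lambda$, $f(y)\in E$ for almost all $y$;*

*(c) $f(y)$ is a regular cardinal for almost all $y$.*

*Proof.* Suppose no large $f$ with $f(y)\le y$ satisfies (a). Fix a regular $\theta$ with $(*)_\theta$. We choose large functions $g_i$ by induction on $i<\theta$.

At stage $i$ let $Z^i_y=\{y\}\cup\{g_l(y):l<i\}$, and let $b_i$ be given by 4.1(2) for these sets. Let $h_i(y)=\min(Z^i_y\setminus b_i)$ for $y\ge b_i$, and $h_i(y)=0$ for $y<b_i$. Then $h_i$ is large and $h_i(y)\le y$. So we can choose a large $g_i$ with $g_i(y)<h_i(y)$ for almost all $y$.

Let $b=\sup_{i<\theta}b_i<\lambda$. For $y\ge b$, the sequence $\langle\min(Z^i_y\setminus b):i<\theta\rangle$ is non-increasing, so it is constant from some $i(y)<\theta$ on. By $(*)_\theta$ there is $i<\theta$ with $i(y)\le i$ for almost all $y$. But almost all $y$ satisfy
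$$b\le g_i(y)<h_i(y)\le\min(Z^i_y\setminus b),$$
and $g_i(y)\in Z^{i+1}_y$. This is a contradiction. So fix a large $f$ with $f(y)\le y$ which satisfies (a).

For (b), the function $y\mapsto\sup(E\cap(f(y)+1))$ is large and is at most $f$. By (a) it equals $f$ almost everywhere.

For (c), note that by (b) almost all $f(y)$ are limit ordinals. Suppose almost all of them are singular. By (a), the function $y\mapsto\mathrm{cf}(f(y))$ is not large. So there is $\theta'<\lambda$ such that almost every $f(y)$ has an unbounded subset $Z_y$ of cardinality $<\theta'$. Put $Z_y=\emptyset$ for the other $y$, and take $b$ from 4.1(2). Then $y\mapsto\min(Z_y\setminus b)$ is defined and less than $f(y)$ for almost all $y$, and it is large. This contradicts (a). $\square_{4.2}$

**4.3 Proof of Theorem 1.1.** Suppose the theorem fails, and let $\lambda$ be the least inaccessible with $o(\lambda)<\infty$ and $\lambda\to[\lambda]^2_\lambda$. By 1.6 and 2.5, Hypothesis 3.1 holds. Take $K$, $a$, $U$ and $f$ as above, and let $w=(\tau,E,\langle M_x:x<\lambda\rangle)$ be a witness for $(a,f)$.

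Since $Y(w)\in U$, by 4.2 there is $y\in Y(w)$ such that $\gamma=f(y)$ is a regular member of $E\cap K$ above $\tau$. Choose $x$ with $y\in M_x\cap x$. Then $\gamma\in M_x$. Also $\gamma\le y<x$, so $\gamma\in\lim(M_x)$.

As a regular member of $K$, the cardinal $\gamma<\lambda$ is inaccessible and $o(\gamma)<\infty$. By the minimality of $\lambda$ we have $\gamma\nrightarrow[\gamma]^2_\gamma$. By 3.2(4), $\gamma\subseteq M_x$. Hence $\tau\in M_x$, a contradiction. $\square_{1.1}$

Recall that $\mathrm{Pr}_1(\lambda,\lambda,\lambda,\aleph_0)$ asks for $c:[\lambda]^2\to\lambda$ with the following property. For every colour $\tau$ and every family of $\lambda$ pairwise disjoint nonempty finite subsets of $\lambda$, there are members $u,v$ of the family with $\max u<\min v$ such that $c$ is constantly $\tau$ on $u\times v$.

**4.4 Conclusion.** *Let $\lambda$ be inaccessible and not Mahlo. Then $\mathrm{Pr}_1(\lambda,\lambda,\lambda,\aleph_0)$ holds. Also, every Abelian group $G$ of cardinality $\lambda$ has a colouring by $\lambda$ colours which takes every colour on $X+Y$ whenever $X,Y\subseteq G$ have cardinality $\lambda$.*

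*Proof.* Rinot and Zhang [RZ, Theorems A and C(3), and §2.3] derive both statements from $\lambda\nrightarrow[\lambda]^2_\lambda$, for any inaccessible $\lambda$ with a stationary subset which reflects in no inaccessible. A club of singular cardinals is such a subset. Now use 1.1. $\square_{4.4}$

Step (A1) of our colouring relies on $\alpha$ and $\beta$ coming from the same set, since their walks must share the ordinals $\xi_m$. So the method leaves the following open.

**4.5 Question.** Let $\lambda$ be the first $\omega$-Mahlo cardinal. Does $\mathrm{Pr}_1(\lambda,\lambda,\lambda,\aleph_0)$ hold?
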